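\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\O{\mathcal{O}}
\def\Z{\mathbb{Z}}
\def\Br{\mathrm{Br}}
\def\Tr{\mathrm{Tr}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Inn{\mathrm{Inn}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nobreak\bigskip}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\stat}[2]{\bigskip\noindent{\bf #1}\quad{\it #2}}
\newcommand{\pf}{\medskip\noindent{\it Proof.}\quad}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\begin{center}{\large\bf A short proof of the Wu--Zhang--Zhou theorem on blocks\\
with defect group $\Z_{2^n}\times\Z_{2^n}\times\Z_{2^m}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf Abstract} Wu, Zhang and Zhou showed that for $n\geq2$ every block with defect group $\Z_{2^n}\times\Z_{2^n}\times\Z_{2^m}$ has the Morita type of its Brauer correspondent. We give a short proof. The main obstacle, a normal subgroup of $2$-power index, is removed by a Frattini argument.

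\bigskip\noindent{\bf Keywords}: Abelian defect groups; nilpotent covered blocks; inertial blocks

\sect{1. Introduction}

Fix a complete discrete valuation ring $\O$ whose residue field $k$ is algebraically closed of characteristic $2$. If $\O$ has characteristic $0$ we suppose, as in \cite{WZZ}, that it has enough roots of unity for the finite groups that occur. We write $\Z_r$ for the cyclic group of order $r$.

Let $b$ be a block of a finite group $G$ over $\O$, with abelian defect group $P$ and Brauer correspondent $c$ in $N_G(P)$. Brou\'e \cite{B} predicts a derived equivalence between $\O Gb$ and $\O N_G(P)c$. For some $P$ there is even a Morita equivalence. Eaton, Kessar, K\"ulshammer and Sambale \cite{EKKS} proved this for $\Z_{2^n}\times\Z_{2^n}$ with $n\geq2$. Wu, Zhang and Zhou \cite{WZZ} extended it as follows.

\stat{Theorem.}{Let $P\cong\Z_{2^n}\times\Z_{2^n}\times\Z_{2^m}$ with $n\geq2$ and $m\geq0$. Then $\O Gb$ is Morita equivalent to $\O N_G(P)c$.}

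\bigskip We know of two earlier proofs. In both, the hard step is to pass from a normal subgroup $N$ to $NP$. The proof in \cite{WZZ} extends perfect isometries compatible with the $\ast$-construction, using a theorem of Watanabe, and then extends the Morita equivalences. Its induction starts from the case $m=0$, strengthened by means of stable equivalences.

The second proof comes from recent results that hold in any rank and yield basic Morita equivalences. They are due to Zhang and Zhou \cite{ZZ1} for $m\neq1$, and to Q.~Zhou and Zhang \cite{QZ}, who build on \cite{JZZ,ZZ1}, for $m=1$. For a component $L$ of $G$, the block of $LP$ is treated there, modulo a central $2$-subgroup, by covering it with a nilpotent block constructed from a regular embedding of algebraic groups. One then returns to $G$ by the extension theory for inertial blocks developed in \cite{ZZ2}.

The proof below is closest to that of \cite{ZZ1}, where the idea of covering the block of $LP$ by a nilpotent block already appears, and it also gives a basic Morita equivalence. It is simpler in two places. The nilpotent block is obtained by adjoining a single automorphism, found by a Frattini argument (Section 4). The extension theory is replaced by an explicit isomorphism of block algebras (Section 3). We use neither perfect isometries nor algebraic groups, and the case $m=0$ is proved along with the others. Beyond standard block theory and group theory we quote the four results in 2.4, on which both earlier proofs also rest. The last of them depends on the classification of finite simple groups.

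Until the last paragraph of the paper, $\O$ has characteristic $0$.

\sect{2. Preliminaries}

This section lists the results that we quote and proves one lemma. Blocks are primitive central idempotents, and we identify blocks over $\O$ with their images over $k$. When $e$ is a block of more than one group, $(H,e)$ means $e$ regarded as a block of $H$.

\para{2.1.} Let $b$ be a block of $G$ with defect group $P$, covering a $G$-stable block $e$ of a normal subgroup $N$. Then $be=b$, and $P\cap N$ is a defect group of $e$. If $G/N$ is a $2$-group, then $b=e$ and $G=NP$ (see \cite[Chapter 9]{N}). For arbitrary $G/N$ it follows that $e$ is a block of $NP$ whose defect groups have order $|P|$. Since $\Br_P(e)\neq0$, the group $P$ is one of them.

\para{2.2.} Suppose that $P$ is abelian, and let $(P,f)$ be a maximal $b$-Brauer pair. The {\it inertial quotient} $E=N_G(P,f)/C_G(P)$ has odd order, so $P=[P,E]\times C_P(E)$. Since $E$ controls fusion, $|N_G(Q,g):C_G(Q)|$ divides $|E|$ for every $b$-Brauer pair $(Q,g)$. The block $b$ is nilpotent if and only if $E=1$. Every nilpotent block has exactly one simple module. For all this see \cite[Chapters 6 and 8]{L}. A block of a central product is nilpotent if it covers nilpotent blocks of the factors \cite[Lemma 7.5]{S}.

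A group of odd order acting faithfully on an abelian $2$-group of rank $r$ embeds in $\mathrm{GL}_r(2)$. For $r=1,2,3$ its order therefore divides $1,3,21$ respectively. If $r=2$ and the acting group is nontrivial, the $2$-group is homocyclic. In particular, $[P,E]$ is not cyclic when $E\neq1$.

\para{2.3.} A Morita equivalence between blocks is {\it basic} if it is given by a bimodule with endopermutation source. A block is {\it inertial} if it is basically Morita equivalent to its Brauer correspondent. Basic Morita equivalences preserve the isomorphism type of the defect groups and the property of being inertial (see \cite[\S7]{P1} and \cite[2.16]{P2}). An inertial block with abelian defect group $P$ and inertial quotient of order $3$ is Morita equivalent to $\O(P\rtimes\Z_3)$ by \cite{K1}, so it has three simple modules.

A block of $N$ is {\it nilpotent covered} if it is covered by a nilpotent block of some finite group having $N$ as a normal subgroup.

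\para{2.4.} In the first two statements, $b$ is a block of $G$ with abelian defect group $P$, covering a block $e$ of a normal subgroup $N$.

\para{2.4.1.} (Fong--Reynolds \cite[Theorem 6.8.3]{L}; K\"ulshammer--Puig \cite[Theorems 1.8 and 1.12]{KP}.) {\it The block $b$ is basically Morita equivalent to a block of the stabilizer of $e$ in $G$. If $e$ is $G$-stable and nilpotent, then $b$ is basically Morita equivalent to a block of a group that has a central subgroup of odd order and of index $|G:N|\,|P\cap N|$.}

\para{2.4.2.} (Zhou \cite{Z}.) {\it If $|G:N|$ is odd and $e$ is inertial, then $b$ is inertial.}

\para{2.4.3.} (Puig \cite[Theorem 3.13 and Corollary 4.3]{P2}.) {\it Nilpotent covered blocks are inertial.}

\para{2.4.4.} (Eaton--Kessar--K\"ulshammer--Sambale \cite[Theorem 6.1]{EKKS}.) {\it Let $e$ be a non-nilpotent $2$-block of a quasisimple group $L$, whose defect groups are abelian and have no direct factor $\Z_2\times\Z_2$. Then $e$ is nilpotent covered, and $L/Z(L)$ is of Lie type $A_t$ or $E_6$, possibly twisted.}

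\medskip The assertion about the type comes from the proof in \cite{EKKS} and is recorded in \cite[Section 4.1]{Mc}. We need only one consequence of it: {\it the derived subgroup of $\Out(L)$ is cyclic.} Indeed, $\Out(L)$ embeds in $\Out(L/Z(L))$, in which the diagonal automorphisms form a cyclic normal subgroup with abelian quotient \cite[Theorem 2.5.12]{GLS}.

\medskip The next lemma is known. The central unit in its proof goes back to Koshitani and K\"ulshammer \cite{KK} and to Eaton and Livesey \cite[Theorem 2.1]{EL}.

\stat{Lemma 2.5.}{Let $e$ be an $H$-stable block of a normal subgroup $N$ of $H=NP$, where $P$ is an abelian defect group of $(H,e)$.

\smallskip\noindent{\rm(a)} The group $H$ acts on $\O Ne$ by inner automorphisms.

\smallskip\noindent{\rm(b)} The order of the inertial quotient of $(N,e)$ divides that of $(H,e)$.}

\pf (a) Write $e=\Tr_P^H(x)$ with $x\in(\O He)^P$. As $H/N$ is abelian, conjugation preserves every coset of $N$, so we may replace $x$ by its component in $\O Ne$. For $u\in P$, the element $z=\Tr_P^H(xu)$ lies in $Z(\O He)\cap\O Nu$, and
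$$\Br_P(z)=\Tr_P^{N_H(P)}(\Br_P(x)u).$$
Thus $\Br_P(z)$ and $\Br_P(e)$ have the same image in $k[C_H(P)/P]$, and this image is a nonzero idempotent. Hence $z$ is a unit of the local ring $Z(\O He)$. Then $uz^{-1}$ is a unit of $\O Ne$ inducing the same automorphism as $u$.

(b) Let $(Q,f)$ be a maximal Brauer pair of $(N,e)$. Since $C_H(Q)/C_N(Q)$ is a $2$-group, the sum $g$ of the distinct $C_H(Q)$-conjugates of $f$ is a block of $C_H(Q)$, and $(Q,g)$ is a Brauer pair of $(H,e)$. The group $N_N(Q,f)/C_N(Q)$ embeds in $N_H(Q,g)/C_H(Q)$, and 2.2 applies. \done

\sect{3. Reduction}

The lemma of this section removes a cyclic section of odd order lying below a $2$-quotient. It is a variant of the isomorphic blocks of Alperin, Dade and K\"ulshammer (see \cite{K2}).

\stat{Lemma 3.1.}{Let $b$ be a block of $G$ with defect group $P$, covering $G$-stable blocks $e$ and $d$ of normal subgroups $N\leq K$ respectively. Suppose that $G/K$ is a $2$-group, that $K/N$ is cyclic of odd order, and that $K$ acts on $\O Ne$ by inner automorphisms. Then $b$ is basically Morita equivalent to $(NP,e)$.}

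\pf Put $A=\O Ne$ and $r=|K:N|$. Let $g$ generate $K$ modulo $N$, choose $a\in A^\times$ acting on $A$ as $g$ does, and put $z=a^{-1}g$. Then $z$ centralizes $A$, we have $z^r\in Z(A)^\times$, and $\O Ke=\bigoplus_{j=0}^{r-1}Az^j$. Since $r$ is odd, Hensel's lemma gives an $r$-th root of $z^r$ in $Z(A)$. Dividing $z$ by it, we may suppose that $z^r=e$. Hence
$$\O Ke\cong A\otimes_\O\O\Z_r\cong A\times\cdots\times A,$$
with $A$ embedded diagonally. One of the factors is $\O Kd$, so multiplication by $d$ is an isomorphism $A\to\O Kd$.

By 2.1, $b=d$ and $G=KP$. Let $U$ be a transversal of $P\cap K=P\cap N$ in $P$. Then $\O[NP]e=\bigoplus_{u\in U}Au$ and $\O Gb=\bigoplus_{u\in U}\O Kd\,u$. Thus multiplication by $b$ is an algebra isomorphism $\O[NP]e\to\O Gb$. The corresponding bimodule $\O Gb$ is a direct summand of the permutation module $\O G$, so it has trivial source. \done

\sect{4. Extensions of nilpotent covered blocks}

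The aim of this section is Proposition 4.2, which carries the property of being nilpotent covered from $L$ to $LP$. We begin with a way of producing nilpotent blocks.

\stat{Lemma 4.1.}{Let $e$ be a block of $H$ with abelian defect group $P$ of rank at most $3$ and with inertial quotient of order $3$. Let $\sigma$ be an automorphism of $H$ of $3$-power order that fixes $e$, centralizes $P$, and fixes no simple module of $e$ up to isomorphism. Then $e$ is covered by a nilpotent block of $\hat H=H\rtimes\langle\sigma\rangle$.}

\pf Put $C=C_H(P)$ and $\hat C=C_{\hat H}(P)=C\rtimes\langle\sigma\rangle$. The number of $e$-Brauer pairs of the form $(P,f)$ is $|N_H(P):C|/3$, which is prime to $3$ by 2.2. So $\sigma$ fixes one of them, say $(P,f)$, and
$$|N_{\hat H}(P,f):\hat C|=3.\leqno 4.1.1$$
The block $f$ has central defect group $P$, so it has a unique simple module. This module is $\sigma$-stable and extends to a $k\hat C$-module $V$. Let $\hat f$ be the block of $V$, and let $\hat e$ be the block of $\hat H$ to which the Brauer pair $(P,\hat f)$ belongs. Since $f\hat f=\hat f$, we have $\Br_P(e\hat e)\hat f=\hat f$, so $\hat e$ covers $e$. By 2.1, both $\hat e$ and $\hat f$ have defect group $P$. In particular, $V$ is the only simple module of $\hat f$.

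Let $\lambda:\hat H/H\to k^\times$ be a homomorphism of order $3$, and let $\alpha$ be the automorphism of $k\hat H$ given by $x\mapsto\lambda(x)x$ for $x\in\hat H$. The stabilizer of any simple module of $e$ is a proper subgroup of $\hat H$ containing $H$, so it lies in $\ker\lambda$. By Clifford theory, every simple module of $\hat e$ is induced from $\ker\lambda$ and is therefore unchanged by tensoring with $\lambda$. Hence $\alpha(\hat e)=\hat e$. On the other hand, $V\otimes\lambda\not\cong V$ because $V$ is simple on restriction to $C$. Hence $\alpha(\hat f)\neq\hat f$.

As $\alpha$ commutes with $\Br_P$, the pair $(P,\alpha(\hat f))$ is another maximal $\hat e$-Brauer pair. So $\alpha(\hat f)=\hat f^{\,g}$ for some $g\in N_{\hat H}(P)$. Both $\hat f$ and $\alpha(\hat f)$ cover $f$ and no other block of $C$. It follows that $N_{\hat H}(P,f)$ contains $N_{\hat H}(P,\hat f)$ and also $g$. Therefore
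$$\hat C\leq N_{\hat H}(P,\hat f)<N_{\hat H}(P,f).$$
By 4.1.1, the inertial quotient of $\hat e$ is trivial. \done

\stat{Proposition 4.2.}{Let $e$ be an $H$-stable block of a normal subgroup $L$ of $H=LP$, where $P$ is an abelian defect group of $(H,e)$ of rank at most $3$. Suppose that $(L,e)$ is nilpotent covered but not nilpotent, and that $\Out(L)$ has cyclic derived subgroup. Then $(H,e)$ is nilpotent covered.}

\pf We may suppose that $P\not\leq L$. Let $E$ be the inertial quotient of $(H,e)$, and put $R=[P,E]$ and $T=C_P(E)$. By Lemma 2.5(b), $E\neq1$. Since $H/L$ is abelian, $R\leq L$ and so $T\neq1$. By 2.2, $R$ has rank $2$, $T$ is cyclic and $|E|=3$. The group $C_P(L)$ is central in $H$, and $P$ contains every normal $2$-subgroup of $H$, so
$$O_2(Z(L))\leq C_P(L)\leq T.\leqno 4.2.1$$

By Lemma 2.5(b), the inertial quotient of $(L,e)$ also has order $3$. By 2.4.3 and 2.3, $(L,e)$ has three simple modules. They all lie under the unique simple module of a nilpotent block covering $e$. By Clifford's theorem, they are permuted transitively by the stabilizer $\Gamma$ of $e$ in $\Aut(L)$.

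The group $\Gamma/\Inn(L)$ is supersolvable, so it has a normal $2$-complement $M/\Inn(L)$. Let bars denote images under the conjugation map $H\to\Gamma$. Put $Y=M\bar P$, and let $Y_0$ be the kernel of the action of $Y$ on the three simple modules. Since $M$ contains all $3$-elements of $\Gamma$, the index $|Y:Y_0|$ is divisible by $3$. By Lemma 2.5(a) we have $\bar H\leq Y_0$, and $|Y:\bar H|$ is odd by the choice of $M$.

We claim that
$$Y=Y_0N_Y(\bar P).\leqno 4.2.2$$
Let $y\in Y$. Then $\bar P^y\leq Y_0$, so by Sylow's theorem there is $y_0\in Y_0$ with $\bar P^{yy_0}\leq\bar H$. Write $\bar P^{yy_0}=\bar U$ for a $2$-subgroup $U$ of $H$. The elements $\Br_P(e)$ and $\Br_U(e)$ are the parts of $e\in kL$ supported on $C_L(P)$ and on $C_L(U)$. These two subgroups correspond under the automorphism $yy_0$, which fixes $e$. Hence $\Br_U(e)\neq0$, and $U$ is $H$-conjugate to a subgroup of $P$. Comparing orders, we see that $\bar P^{yy_0}$ is $\bar H$-conjugate to $\bar P$. This proves 4.2.2.

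By 2.2, $|\Aut(\bar P)|$ is not divisible by $9$. By 4.2.1, $R$ embeds in $\bar P\cong P/C_P(L)$, so the subgroup $N_{\bar H}(\bar P)$ of $Y_0$ already induces an automorphism of order $3$ on $\bar P$. Together with 4.2.2, this shows that $|Y:Y_0C_Y(\bar P)|$ is prime to $3$. Consequently there is a $3$-element $\sigma\in C_Y(\bar P)$ outside $Y_0$. It permutes the three simple modules cyclically.

Let $u\in P\cap L$. Since $\sigma$ commutes with $\bar u$, we have $\sigma(u)=uz$ with $z\in O_2(Z(L))$. This $2$-group is cyclic by 4.2.1, so $\sigma$ fixes $z$ and $\sigma^j(u)=uz^j$ for all $j$. As $\sigma$ has odd order, $z=1$. Thus $\sigma$ centralizes $P\cap L$ and commutes with the action of $P$ on $L$. It therefore extends to an automorphism of $H$ of the same order by
$$xu\mapsto\sigma(x)u\qquad(x\in L,\ u\in P).$$
Since $\bar H\leq Y_0$, each simple module of $(H,e)$ lies over exactly one simple module of $(L,e)$, and so is moved by $\sigma$. Lemma 4.1 completes the proof. \done

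\sect{5. Proof of the Theorem}

In this section $P\cong\Z_{2^n}\times\Z_{2^n}\times\Z_{2^m}$ with $n\geq2$. We show that every block with defect group $P$ is inertial.

\para{5.1.} Suppose not. Choose a counterexample $(G,b)$ for which $(|G:Z_0|,|G|)$ is lexicographically least, where $Z_0=O_{2'}(Z(G))$. For $H<G$ we have $|H:O_{2'}(Z(H))|\leq|H:H\cap Z_0|\leq|G:Z_0|$, so no proper subgroup of $G$ carries a counterexample. By 2.4.1, for every normal subgroup $N$ the block $b$ covers a unique block $b_N$ of $N$, which is $G$-stable. By 2.1 and 2.4.2,
$$\mbox{$G$ has no proper normal subgroup of odd index.}\leqno 5.1.1$$
If $N$ contains $Z_0$ and $b_N$ is nilpotent, then 2.4.1 and minimality give $|G:Z_0|\leq|G:N|\,|P\cap N|$. Hence
$$\mbox{$N=Z_0\times(P\cap N)$ whenever $Z_0\leq N\unlhd G$ and $b_N$ is nilpotent.}\leqno 5.1.2$$
In particular, $O_{2'}(G)=Z_0$. The reduction to one component that follows is of the usual kind (compare \cite{EKKS,WZZ}).

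\stat{Lemma 5.2.}{The group $G$ has exactly one component $L$. The block $b_L$ is not nilpotent, and $G/LZ(G)$ embeds in $\Out(L)$.}

\pf If $G$ has no component, its generalized Fitting subgroup is $F^*(G)=Z_0O_2(G)$. This is centralized by $P$, since $O_2(G)\leq P$. As $C_G(F^*(G))\leq F^*(G)$, we get $P=O_2(G)$, and $b$ is its own Brauer correspondent, a contradiction.

Let $L$ be any component and $X$ the product of all components. The block $b_X$ covers a unique block $e$ of $L$, which has defect group $P\cap L$. If $e$ were nilpotent, then by 2.2 so would be $b_N$, where $N$ is the central product of $Z_0$ and the $G$-conjugates of $L$. This contradicts 5.1.2. So the inertial quotient $E_L$ of $e$ is nontrivial. Then $R_L=[P\cap L,E_L]$ is a noncyclic subgroup of $P\cap L$, and $R_L\cap C_P(L)=1$. Since $P$ has rank at most $3$, the group $C_P(L)$ is cyclic. A second component $L_1$ would give $R_{L_1}\leq C_P(L)$, so $L$ is the only one.

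The group $O_2(G)\leq C_P(L)$ is cyclic, so its centralizer $C$ has $2$-power index in $G$. By 2.1, $G=CP=C$. Thus $F^*(G)=LZ(G)$, and this subgroup contains $C_G(L)=C_G(F^*(G))$. \done

\stat{Lemma 5.3.}{The block $b_L$ is nilpotent covered, and $\Out(L)$ has cyclic derived subgroup.}

\pf By 2.1, $(LP,b_L)$ has defect group $P$. Its inertial quotient $E$ is nontrivial by Lemmas 5.2 and 2.5(b). The group $R=[P,E]$ is a direct factor of $P$, and it lies in $L$ because $LP/L$ is abelian. By 2.2, either $R=P$ or $R$ is homocyclic of rank $2$. In the second case the invariants of $R$ are two of the three numbers $2^n,2^n,2^m$, so both equal $2^n$. In either case $P\cap L$ contains $\Z_4\times\Z_4$. Having rank at most $3$, it has no direct factor $\Z_2\times\Z_2$. Now apply 2.4.4 and the remark after it. \done

\stat{Lemma 5.4.}{We have $G=LP$.}

\pf Put $N=LZ(G)$. By Lemmas 5.2 and 5.3, the derived subgroup of $G/N$ is cyclic; let $K/N$ be its largest subgroup of odd order. The derived subgroup of $G/K$ is a $2$-group, so $G/K$ has a normal Sylow $2$-subgroup. By 5.1.1, $G/K$ is a $2$-group. Hence $G=KP$ by 2.1, and $|G:NP|$ is odd.

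The elements of $G$ acting on $\O Nb_N$ by inner automorphisms form a normal subgroup. It contains $NP$ by Lemma 2.5(a), so it is $G$ by 5.1.1. By Lemma 3.1, $b$ is basically Morita equivalent to $(NP,b_N)$. Minimality gives $G=NP=LPZ_0$. Then $LP$ is normal of odd index in $G$, and 5.1.1 gives $G=LP$. \done

\bigskip\noindent{\bf 5.5.}\quad Proof of the {\bf Theorem}

\medskip By Lemma 5.4 and 2.1, $(G,b)=(LP,b_L)$. Lemmas 5.2 and 5.3 supply the hypotheses of Proposition 4.2, so $b$ is nilpotent covered. By 2.4.3 it is inertial, contrary to the choice made in 5.1. This proves the Theorem in characteristic $0$, with a basic Morita equivalence.

Now let $\O$ have characteristic $2$. Apply the result over a sufficiently large finite extension of the ring of Witt vectors of $k$, and reduce modulo the maximal ideal. This gives a Morita equivalence between $kGb$ and $kN_G(P)c$. The complete ring $\O$ contains a copy of its residue field $k$, and extending scalars from $k$ to $\O$ gives a Morita equivalence between $\O Gb$ and $\O N_G(P)c$. \done

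\end{document}
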